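\documentclass[preprintnumbers,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Bm}{B_{\max}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Entanglement measures and maximal quantum violation of a Bell-type inequality for the generic family of four-qubit states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal value $\Bm$ of the Wu-Yeo-Kwek-Oh Bell operator, over all spin measurements, for every four-qubit pure state with maximally mixed one-qubit marginals and for every mixed state stabilized by $\sigma_x^{\otimes4}$ and $\sigma_z^{\otimes4}$. It equals twice the largest singular value of three $2\times2$ correlation matrices. Such a pure state violates the inequality if and only if its Wong-Christensen tangle is less than one. Its degree-eight measure obeys $\tau_{(4,8)}\ge(3\Bm^2-32)/16$, and the threshold $\sqrt{32/3}$ is optimal. For the four-parameter class of maximally entangled states we obtain sharp upper and lower curves, and the one-parameter family studied by Ding, He, Yan and Gao lies on the upper one.
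\end{abstract}

\maketitle

\section{Introduction}

Quantum entanglement \cite{HHHH} underlies many tasks of quantum information processing, and a variety of measures have been designed to quantify it. Two qubits are described by the concurrence \cite{Wootters} and three by the three-tangle \cite{CKW}. For four qubits one has, among others, the tangle $\tau_4$ of Wong and Christensen \cite{WC} and the monotone $\tau_{(4,8)}$ of Sharma and Sharma \cite{SS}.

Bell inequalities give a second, operational view of entanglement. A Bell value can be compared with an entanglement measure most meaningfully after the settings have been optimized, because only then is it invariant under local unitaries. For the Clauser-Horne-Shimony-Holt inequality this optimization was solved by the Horodeckis \cite{Horodecki}. For more qubits, formulas are known for special families, such as those of Ghose \emph{et al} \cite{Ghose}. There are also singular-value bounds for the Mermin and Svetlichny operators \cite{Siddiqui,Li,Grasselli}, which are attained under additional conditions.

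Wu, Yeo, Kwek and Oh (WYKO) \cite{WYKO} introduced a four-qubit inequality, which is that of Scarani \emph{et al} \cite{SASA} with the qubits relabelled. They studied it numerically on the states \cite{Yeo}
\begin{align}\label{yeo}
|\psi(\theta_1,\theta_2)\rangle={}&\tfrac{\cos\theta_1}{2}(|0000\rangle+|1111\rangle)-\tfrac{\sin\theta_1}{2}(|0011\rangle-|1100\rangle)\nonumber\\
&-\tfrac{\cos\theta_2}{2}(|0101\rangle-|1010\rangle)+\tfrac{\sin\theta_2}{2}(|0110\rangle+|1001\rangle),
\end{align}
where $0\le\theta_1,\theta_2\le\pi/2$. The work closest to ours is that of Ding \emph{et al} \cite{DHYG}. They evaluated the WYKO operator on these states for one fixed set of settings, and related the result to $\tau_{(4,8)}$ on the family $|\psi(\theta)\rangle=|\psi(\theta,\theta)\rangle$. An earlier paper \cite{DYG} treats another inequality in the same manner.

In this paper we optimize over all settings, and we do so for all the states
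\begin{equation}\label{psiz}
|\psi(z)\rangle=\tfrac{1}{\sqrt2}\big[z_1(|0000\rangle+|1111\rangle)+z_2(|0110\rangle+|1001\rangle)+z_3(|0011\rangle+|1100\rangle)+z_4(|0101\rangle+|1010\rangle)\big],
\end{equation}
with complex $z_\mu$ and $\sum_\mu|z_\mu|^2=1$. They form the generic family $G_{abcd}$ \cite{VDMV}, which has six real parameters. A four-qubit pure state has maximally mixed one-qubit marginals if and only if it is equivalent under local unitaries to some $|\psi(z)\rangle$ \cite{VDM,GW}. These states span the joint $+1$ eigenspace $\mathcal A$ of $\sigma_x^{\otimes4}$, $\sigma_y^{\otimes4}$ and $\sigma_z^{\otimes4}$, and we also allow any mixed state supported on $\mathcal A$.

We first compute the two measures for these states. We then derive a closed formula for the maximal violation, and finally use it to relate the violation to both measures.

\section{Entanglement measures for the states $|\psi(z)\rangle$}

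The Wong-Christensen tangle is $\tau_4=|\langle\psi|\tilde\psi\rangle|^2$, where $|\tilde\psi\rangle=\sigma_y^{\otimes4}|\psi^*\rangle$. Since $\sigma_y^{\otimes4}$ acts as the identity on $\mathcal A$,
\begin{equation}
\tau_4[\psi(z)]=|z_1^2+z_2^2+z_3^2+z_4^2|^2 .
\end{equation}
The states (\ref{psiz}) with $\tau_4=0$ form the four-parameter class $\mathcal M$ of maximally entangled states of Gour and Wallach \cite{GW}. It contains the cluster states up to local unitaries.

The second measure is $\tau_{(4,8)}=4|12I_{(4,8)}|^{1/2}$, where $I_{(4,8)}$ is the degree-eight invariant of Ref.~\cite{SS}. Its expression for states with the eight amplitudes in (\ref{psiz}) is given in Ref.~\cite{DHYG}. In our variables it reads
\begin{equation}\label{tau48}
\tau_{(4,8)}^2=\big|J^2+192\,z_1^2z_2^2z_3^2z_4^2\big|,\qquad
J=(z_1^2-z_2^2)^2+(z_3^2-z_4^2)^2-2(z_1^2+z_2^2)(z_3^2+z_4^2).
\end{equation}

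Call the qubits $A,B,C,D$. Applying ${\rm diag}(1,i)$ to $B$ and ${\rm diag}(1,-i)$ to $C$ turns (\ref{yeo}) into (\ref{psiz}) with
\begin{equation}\label{zyeo}
z=(\cos\theta_1,\ \sin\theta_2,\ i\sin\theta_1,\ -i\cos\theta_2)/\sqrt2 .
\end{equation}
Writing $\theta_\pm=\theta_1\pm\theta_2$, we recover $\tau_4=\sin^2\theta_+\sin^2\theta_-$. For $|\psi(\theta)\rangle$ we recover $\tau_4=0$ and $\tau_{(4,8)}^2=1-\sin^22\theta+\sin^42\theta$ \cite{DHYG}.

\section{Maximal quantum violation for the states supported on $\mathcal A$}

The WYKO inequality is $|\av{\mathcal B}|\le2$, where
\begin{equation}
\mathcal B=A_1D_1(B_1C_1-B_2C_2)+(B_1C_2+B_2C_1)D_2 .
\end{equation}
As in Ref.~\cite{WYKO}, each of the seven observables is a spin component $n\cdot\sigma$ along an arbitrary unit vector. Let $\Bm(\rho)$ be the maximum of $|\av{\mathcal B}|$ over these vectors. It is convex in $\rho$ and invariant under local unitaries.

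From now on $(k,i,j)$ is a cyclic permutation of $(1,2,3)$, and $\rho$ is supported on $\mathcal A$. A Pauli product has zero mean unless it commutes with every $\sigma_k^{\otimes4}$. Hence all one-qubit means vanish, and the only nonzero correlations $\av{\sigma_a^B\sigma_b^C}$ and $\av{\sigma_a^B\sigma_b^C\sigma_c^D}$ are
\begin{equation}
t_k=\av{\sigma_k^B\sigma_k^C},\qquad u_k=\av{\sigma_i^B\sigma_j^C\sigma_k^D},\qquad v_k=\av{\sigma_j^B\sigma_i^C\sigma_k^D}.
\end{equation}
Put $p_{k\pm}=(1\pm t_k)/2$ and $s_{k\pm}=(u_k\pm v_k)/2$, and let
\begin{equation}\label{Lk}
M_k=\begin{pmatrix}1&u_k\\ v_k&t_k\end{pmatrix},\qquad
L_k=\sqrt{p_{k+}^2+s_{k-}^2}+\sqrt{p_{k-}^2+s_{k+}^2}.
\end{equation}
Then $L_k$ is the larger singular value of $M_k$. The smaller one, $L_k'$, is the modulus of the difference of the two roots.

\begin{theorem}\label{main}
For every pure or mixed state supported on $\mathcal A$,
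\begin{equation}\label{formula}
\Bm=2\max_kL_k=\max_{k}\Big[\sqrt{(1+t_k)^2+(u_k-v_k)^2}+\sqrt{(1-t_k)^2+(u_k+v_k)^2}\Big].
\end{equation}
\end{theorem}

We prove this in the next two subsections, writing $L=\max_kL_k$, $\ell=L-1$ and $\kappa^2=L^2-1=\ell(\ell+2)$.

\subsection{Optimal settings}

Following Ref.~\cite{Horodecki}, write the directions of $B_{1,2}$ as $e\cos\xi\pm f\sin\xi$ and those of $C_{1,2}$ as $e'\cos\eta\pm f'\sin\eta$. Here $(e,f)$ and $(e',f')$ are orthonormal pairs. Put $n=e\times f$ and $n'=e'\times f'$.

For a real $3\times3$ matrix $X$ let $\hat X=\sum_{ab}X_{ab}\sigma_a^B\sigma_b^C$. Define
\begin{equation}
E=ee'^T,\quad F=-ff'^T,\quad N=nn'^T,\quad Y=fe'^T,\quad G_\pm=(E\pm F)/2,\quad \Pi_\pm=(1\pm\hat N)/2 .
\end{equation}
The involutions $\hat E$ and $\hat Y$ anticommute, both commute with $\hat N$, and $\hat G_\pm=\hat E\Pi_\pm$. With
\begin{equation}
q_\pm=\av{A_1D_1\hat Y\Pi_\pm},\qquad S_\pm=\av{D_2\hat G_\pm},\qquad g_\pm=\av{\hat G_\pm},\qquad p_\pm=\av{\Pi_\pm},
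\end{equation}
expansion of $\mathcal B$ gives
\[
\av{\mathcal B}/2=q_+\sin(\xi+\eta)+S_-\cos(\xi+\eta)+q_-\sin(\xi-\eta)+S_+\cos(\xi-\eta).
\]
Therefore
\begin{equation}\label{V}
\max_{\xi,\eta}|\av{\mathcal B}|=2V,\qquad V=\sqrt{q_+^2+S_-^2}+\sqrt{q_-^2+S_+^2}.
\end{equation}

Now take $e$, $f$, $e'$, $-f'$ along the axes $i$, $j$, $j$, $i$, respectively, and take $A_1=D_1=\sigma_j$ and $D_2=\sigma_k$. Then $A_1D_1\hat Y=\sigma_j^{\otimes4}$ acts as the identity on $\rho$. Thus $q_\pm=p_{k\pm}$, $S_\pm=s_{k\pm}$ and $V=L_k$. This proves $\Bm\ge2L$.

\subsection{No settings do better}

We must show $V\le L$ for arbitrary settings. The squared means of anticommuting involutions add up to at most one \cite{TG}. Applying this within the range of $\Pi_\pm$ gives
\begin{equation}\label{anti}
q_\pm^2+g_\pm^2\le p_\pm^2 .
\end{equation}
If $S_+=S_-=0$, then $V\le p_++p_-=1\le L$. This covers $\ell=0$, where all $u_k$ and $v_k$ vanish. So assume $\ell>0$ and $(S_+,S_-)\ne0$.

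\emph{Bounds on the correlations.} The state $\rho_{BC}$ is diagonal in the Bell basis $\Phi_\mu$, with weights $\lambda_\mu$. Let $\Phi_0$ have the largest weight, and let $\Phi_k$ be the other Bell state with the same eigenvalue of $\sigma_k\sigma_k$. Consider an eigenspace of $\sigma_k\sigma_k$, spanned by $\Phi_\mu$ and $\Phi_\nu$. Its values $p=p_{k\pm}=\lambda_\mu+\lambda_\nu$ and $s=s_{k\pm}$ satisfy
\begin{equation}\label{sb}
s^2\le4\lambda_\mu\lambda_\nu\le p^2,\qquad s^2\le\ell(\ell+2-2p).
\end{equation}
The first bound is the Cauchy-Schwarz inequality, since $\sigma_i^B\sigma_j^C$ exchanges $\Phi_\mu$ and $\Phi_\nu$ up to phases. The second follows from $p+\sqrt{(1-p)^2+s^2}\le L$.

By the first bound each root in (\ref{Lk}) is at most one. Hence $L_k+L_k'\le2$, $\ell\le1$ and $|\det M_k|=L_kL_k'\le1$. Note also that $u_kv_k=s_{k+}^2-s_{k-}^2$.

\emph{Auxiliary numbers.} We define $\gamma$, $\delta_k$ and $y_k=t_k-\delta_k$ in two cases.

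Case I, $\lambda_0\le1/2$. Set $\gamma=0$ and $\delta_k=\det M_k$, so that $y_k=u_kv_k$.

Case II, $\lambda_0>1/2$. Set $\gamma=\ell$, and let $\delta_k$ be the point of $[\ell^2-1,1-\ell^2]$ nearest to $\det M_k$.

In both cases $|\delta_k|<L^2$ and
\begin{equation}\label{adm}
(y_k-u_kv_k)^2\le\det(L^2-M_k^TM_k).
\end{equation}
This is clear if $\delta_k=\det M_k$. Otherwise $|y_k-u_kv_k|=L_kL_k'+L^2-2L>0$, while the determinant equals $(L^2+L_kL_k')^2-L^2(L_k+L_k')^2$. The latter is at least $(L_kL_k'+L^2-2L)(L_kL_k'+L^2+2L)$, and (\ref{adm}) follows.

In Case II we also have
\begin{equation}\label{caseII}
|\delta_k|\le1-\ell^2,\qquad |Lt_k-\delta_k|\le\ell L .
\end{equation}
The second inequality says $-\ell(L+t_k)\le y_k\le\ell(L-t_k)$. For $y_k=u_kv_k$ it follows from (\ref{sb}). If $\det M_k>1-\ell^2$, then $u_kv_k<y_k=t_k-1+\ell^2\le\ell^2\le\ell(L-t_k)$. The opposite sign is symmetric.

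\emph{A quadratic inequality.} For $x\in\mathbb R^3$ and real $3\times 3$ matrices $X,X'$, define
\begin{align}
\Gamma_x(X,X')&=\sum_kx_k\,(X_{ij}X'_{ji}+X_{ji}X'_{ij}-X_{ii}X'_{jj}-X_{jj}X'_{ii}),\\
Q(X,X')&=\ell\big[L|X|^2-\Gamma_t(X,X)\big]+(L+1)\big[L|X'|^2+\Gamma_t(X',X')\big]+2\Gamma_y(X,X')+\tfrac\gamma2\av{\hat X}^2,
\end{align}
where $|X|$ is the Frobenius norm. We claim that
\begin{equation}\label{key}
\av{D_2(\hat X+\hat X')}^2\le2Q(X,X').
\end{equation}

For real $t,y$ with $\delta=t-y$ and $|\delta|<L^2$, put
\[
\varphi_\pm(a,b)=\ell(L\mp t)a^2+(L+1)(L\pm t)b^2\pm2yab,\qquad r=\kappa^2(L^2-t^2)-y^2 .
\]
Completing the square on the line $a+b=o$ gives
\begin{equation}\label{min}
\min_{a+b=o}\varphi_\pm=\frac{r\,o^2}{2(L^2\pm\delta)},\quad\text{attained at }a=\chi_\pm o,\quad \chi_\pm=\frac12+\frac{L(1\pm t)}{2(L^2\pm\delta)} .
\end{equation}

The form $Q$ is the sum of a part containing only diagonal entries and a part containing only off-diagonal entries. The diagonal part is nonnegative by Lemma~\ref{diag} of the Appendix. Twice the off-diagonal part is $\sum_{k,\pm}\varphi_\pm(X_{ij}\pm X_{ji},X'_{ij}\pm X'_{ji})$, taken with parameters $(t_k,y_k)$.

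Let $O=X+X'$ and $o_{k\pm}=O_{ij}\pm O_{ji}$. Direct expansion shows that
\[
r_k-2\sum_\pm(L^2\pm\delta_k)s_{k\pm}^2=\det(L^2-M_k^TM_k)-(y_k-u_kv_k)^2,
\]
which is nonnegative by (\ref{adm}). Since $D_2$ is a spin component along a unit vector, two applications of the Cauchy-Schwarz inequality give
\[
\av{D_2\hat O}^2\le\sum_k(s_{k+}o_{k+}+s_{k-}o_{k-})^2\le\sum_{k,\pm}\frac{r_k\,o_{k\pm}^2}{2(L^2\pm\delta_k)} .
\]
Together with (\ref{min}), this proves (\ref{key}).

\emph{Restriction to the measured directions.} Write $\bar x=\sum_kx_kn_kn_k'$, so that $p_\pm=(1\pm\bar t)/2$. Since $\sum_k|n_kn_k'|\le1$, the bound $|\delta|<L^2$ and, in Case II, the bounds (\ref{caseII}) also hold for the barred quantities.

One has $\Gamma_x(E,E)=\Gamma_x(F,F)=0$ and $\Gamma_x(E,F)=\bar x$, and $E,F$ are orthonormal. Thus, for $X=\sum_\pm a_\pm G_\pm$ and $X'=\sum_\pm b_\pm G_\pm$,
\[
2Q=\sum_\pm\varphi_\pm(a_\pm,b_\pm)+\gamma(a_+g_++a_-g_-)^2,
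\]
now with parameters $(\bar t,\bar y)$. Let $\bar r$ be the value of $r$ for these parameters, and put $w_\pm=(L^2\pm\bar\delta)/(2L^2)$, so that $w_++w_-=1$. By (\ref{caseII}), in Case II we have $1/2\le\chi_\pm\le1$. In both cases $\gamma w_\pm\le w_\mp$.

Choose $a_\pm+b_\pm=w_\pm S_\pm$, with $a_\pm$ as in (\ref{min}), and let $\Sigma=w_+S_+^2+w_-S_-^2>0$. Then (\ref{key}) and the Cauchy-Schwarz inequality yield
\[
\Sigma^2\le\frac{\bar r}{4L^2}\Sigma+\gamma\,\Sigma\,(w_+g_+^2+w_-g_-^2),\qquad\text{so}\qquad \Sigma\le\frac{\bar r}{4L^2}+w_-g_+^2+w_+g_-^2 .
\]
Combining this with (\ref{V}) and (\ref{anti}), we find
\[
V^2\le\sum_\pm\frac{p_\pm^2-g_\pm^2+S_\mp^2}{w_\pm}\le\frac{w_-p_+^2+w_+p_-^2+\bar r/(4L^2)}{w_+w_-}=L^2 .
\]
The last step is the identity $L^2(1+\bar t^2)-2\bar\delta\bar t+\bar r=L^4-\bar\delta^2$. This completes the proof of Theorem~\ref{main}.

\subsection{Pure states}

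For $|\psi(z)\rangle$, with $\Omega_{\mu\nu}=2\,{\rm Im}(z_\mu^*z_\nu)$, the correlations are
\begin{align}\label{corr}
t&=\big(2\,{\rm Re}(z_1^*z_2+z_3^*z_4),\ 2\,{\rm Re}(z_3^*z_4-z_1^*z_2),\ |z_1|^2+|z_2|^2-|z_3|^2-|z_4|^2\big),\nonumber\\
u&=(\Omega_{14}+\Omega_{23},\ \Omega_{13}-\Omega_{24},\ \Omega_{12}+\Omega_{34}),\qquad
v=(\Omega_{13}+\Omega_{24},\ \Omega_{14}-\Omega_{23},\ \Omega_{12}-\Omega_{34}).
\end{align}
For the states (\ref{zyeo}) these become
\begin{align*}
t&=-(\sin\theta_-,\ \sin\theta_+,\ \sin\theta_+\sin\theta_-),\\
u&=(-\cos\theta_+,\ \sin\theta_+\cos\theta_-,\ 0),\qquad v=(\cos\theta_+\sin\theta_-,\ -\cos\theta_-,\ 0).
\end{align*}
Hence $2L_1=R(\sin\theta_-,\cos\theta_+)$, $2L_2=R(\sin\theta_+,\cos\theta_-)$ and $2L_3=2$, where
\[
R(a,b)=\sqrt{(1+a)^2+b^2(1-a)^2}+\sqrt{(1-a)^2+b^2(1+a)^2}.
\]
The function $R$ is even and convex in each argument, so it is nondecreasing in $|a|$ and $|b|$. Moreover $|\sin\theta_-|\le\sin\theta_+$ and $|\cos\theta_+|\le\cos\theta_-$. Therefore
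\begin{equation}\label{Byeo}
\Bm[\psi(\theta_1,\theta_2)]=R(\sin\theta_+,\cos\theta_-),\qquad \Bm[\psi(\theta)]=2\sqrt{2(1+\sin^22\theta)} .
\end{equation}
The fixed settings of Ref.~\cite{DHYG} give $(1+\sin\theta_+)(1+\cos\theta_-)$, which is strictly smaller unless $\theta_1+\theta_2=\pi/2$. At $\theta=0$, for example, they give no violation, whereas $\Bm=2\sqrt2$.

\section{Entanglement measures and quantum violation}

We begin with $\tau_4$, which limits the violation from above.

\begin{theorem}\label{t4}
Every four-qubit pure state satisfies $\Bm\le2+2\sqrt{1-\tau_4}$, and equality occurs for every value of $\tau_4$. The states $|\psi(z)\rangle$ also satisfy $\Bm\ge2\sqrt{1+(1-\tau_4)/3}$. In particular, they violate the WYKO inequality if and only if $\tau_4<1$.
\end{theorem}

\emph{Proof.} The four-body and three-body parts of $\mathcal B$ each have norm at most $2$. The spin flip reverses the sign of the three-body part $\mathcal B_3$. So
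\[
\av{\mathcal B_3}=\tfrac12{\rm Tr}\big[\mathcal B_3(|\psi\rangle\langle\psi|-|\tilde\psi\rangle\langle\tilde\psi|)\big].
\]
The difference of projectors has trace norm $2\sqrt{1-\tau_4}$, which gives the upper bound. By (\ref{Byeo}), the states (\ref{yeo}) with $\theta_+=\pi/2$ attain it.

Since $\Omega_{12}\Omega_{34}-\Omega_{13}\Omega_{24}+\Omega_{14}\Omega_{23}=0$, Eq.~(\ref{corr}) gives $|u|^2=\sum_{\mu<\nu}\Omega_{\mu\nu}^2=1-\tau_4$. The lower bound now follows from $L_k^2\ge1+u_k^2$. \hfill$\Box$

The measure $\tau_{(4,8)}$ behaves in the opposite way: a large violation forces it to be large. A cyclic permutation of the Pauli axes on all four qubits preserves $\mathcal A$ and permutes the $L_k$. We may therefore assume $\Bm=2L_3$ in the proofs below. We write
\[
x_0=\Bm^2/8-1 .
\]

The extremal examples come from
\begin{equation}\label{ex}
z=\tfrac12\big(\sqrt{1+a},\ i\sqrt{1+a},\ e^{i\phi}\sqrt{1-a},\ ie^{i\phi}\sqrt{1-a}\big),\qquad0\le a\le1 .
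\end{equation}
These states lie in $\mathcal M$ and have $u=(0,0,1)$, $t=(0,0,a)$ and $v_3=a$. Hence $L_1^2,L_2^2\le2$ and $L_3^2=2(1+a^2)$, so $x_0=a^2$. By (\ref{tau48}), $\tau_{(4,8)}^2$ equals $1-x_0+x_0^2$ at $\phi=0$ and $|(3x_0-1)(3-x_0)|/4$ at $\phi=\pi/4$.

\begin{theorem}\label{t48}
Every four-qubit pure state with maximally mixed one-qubit marginals satisfies
\begin{equation}\label{lower}
\tau_{(4,8)}\ge\frac{3\Bm^2-32}{16}.
\end{equation}
Equality occurs at $\Bm=\sqrt{32/3}$ and at $\Bm=4$. The bound also holds for mixed states supported on $\mathcal A$, with $\tau_{(4,8)}$ extended by the convex roof.
\end{theorem}

\emph{Proof.} The right-hand side is $\beta=(3x_0-1)/2$, so we may assume $x_0>1/3$. Put $p=|z_1|^2+|z_2|^2$, $p'=1-p$, $s=|\Omega_{12}|$ and $s'=|\Omega_{34}|$. Both (\ref{tau48}) and $L_3$ are symmetric under exchange of the two pairs of amplitudes, so we assume $p\ge p'$. Define
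\[
x=(p-p')^2,\qquad P=p^2-s^2=|z_1^2+z_2^2|^2,\qquad P'=p'^2-s'^2=|z_3^2+z_4^2|^2 .
\]
From (\ref{Lk}) we have $L_3^2\le2(1+x-P-P')$, that is, $P+P'\le x-x_0$. In particular $x_0\le x\le1$. It follows that
\[
K\equiv s^2-s'^2-2\sqrt{PP'}=\sqrt x-(P-P'+2\sqrt{PP'})\ge\sqrt x-\sqrt2\,(x-x_0).
\]
We claim that the last expression is at least $\sqrt{\beta^2+3(1-x)^2/4}$. It is concave in $x$ and this square root is convex, so it suffices to check the endpoints. At $x=1$ the claim follows from $\sqrt2<3/2$. At $x=x_0$ it reads $(3x_0-1)(3-x_0)\ge(3x_0-1)^2$, which is true. Thus $K>0$ and $K^2\ge\beta^2+12p^2p'^2$.

Next, $|z_1^2-z_2^2|^2=p^2+s^2-|2z_1z_2|^2\ge s^2$. Likewise $|z_3^2-z_4^2|^2=s'^2+\omega$, where $\omega=p'^2-|2z_3z_4|^2\ge0$. So $|J|\ge K-\omega$. Since $0<K\le p^2$, this gives $|J|^2\ge K^2-2p^2\omega$. Equation (\ref{tau48}) then yields
\[
\tau_{(4,8)}^2\ge K^2-2p^2\omega-12p^2(p'^2-\omega)\ge\beta^2 .
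\]

Equality holds for (\ref{ex}) with $\phi=\pi/4$ and $a^2=1/3$ or $a=1$. Finally, every decomposition of a state supported on $\mathcal A$ consists of states $|\psi(z)\rangle$. The mixed-state claim therefore follows from the convexity of $\Bm^2$. \hfill$\Box$

For the maximally entangled class the relationship can be made exact.

\begin{theorem}\label{band}
Let $|\psi\rangle\in\mathcal M$ and $\Bm\ge2\sqrt2$. Then
\begin{equation}\label{upper}
\tau_{(4,8)}\le\tfrac18\sqrt{\Bm^4-24\Bm^2+192},
\end{equation}
with equality for all the states $|\psi(\theta)\rangle$. If $\Bm\ge\sqrt{32/3}$, then also
\begin{equation}\label{lowerM}
\tau_{(4,8)}\ge\tfrac1{16}\sqrt{(3\Bm^2-32)(32-\Bm^2)},
\end{equation}
and every value between the two bounds occurs.
\end{theorem}

\emph{Proof.} The condition $\sum_\mu z_\mu^2=0$ says that the matrix with rows $(z_1-iz_2,\ z_4-iz_3)$ and $(-z_4-iz_3,\ z_1+iz_2)$ has rank one. So there are complex unit vectors $(a,b)$ and $(c,d)$ with
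\[
\sqrt2\,z=\big(ac+bd,\ i(ac-bd),\ i(ad+bc),\ ad-bc\big).
\]
Equation (\ref{corr}) gives $u_3=|c|^2-|d|^2$, $v_3=|a|^2-|b|^2$ and $t_3=u_3v_3$. Hence $\Bm^2/4=(1+u_3^2)(1+v_3^2)$.

Also $J=(a^4+b^4)(c^4+d^4)+12a^2b^2c^2d^2$, and (\ref{tau48}) factorizes:
\[
\tau_{(4,8)}^2=|a^8+14a^4b^4+b^8|\;|c^8+14c^4d^4+d^8| .
\]
By the triangle inequality, the first factor lies between
\[
m_-(T)=(3T-4)(4-T)/4\quad\text{and}\quad m_+(T)=T^2-3T+3,
\]
where $T=1+v_3^2$. The same holds for the second factor with $T'=1+u_3^2$.

We have $T,T'\in[1,2]$ and $TT'=\Bm^2/4$. As a function of $\ln T$, $\ln m_+$ has second derivative $3T(T-1)(3-T)/m_+^2\ge0$, while $\ln m_-$ is concave for $T>4/3$. If $\Bm^2>32/3$, then $T,T'>4/3$. So the maximum of $m_+(T)m_+(T')$ and the minimum of $m_-(T)m_-(T')$ both occur at the endpoint $(T,T')=(\Bm^2/8,2)$. Since $m_\pm(2)=1$, this gives (\ref{upper}) and (\ref{lowerM}).

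Equality in (\ref{upper}) for $|\psi(\theta)\rangle$ follows from (\ref{Byeo}). The states (\ref{ex}) with $0\le\phi\le\pi/4$ take all the intermediate values. \hfill$\Box$

\section{Discussion and summary}

To summarize, we have solved the optimization of the WYKO inequality over spin measurements for the whole generic family of four-qubit states and for their mixtures. Three triples of Pauli correlations determine the maximal violation through (\ref{formula}), and the optimal settings are explicit.

The formula separates the roles of the two measures. The tangle $\tau_4$ decides whether there is a violation, and caps its size. The measure $\tau_{(4,8)}$ is guaranteed to be positive precisely when $\Bm>\sqrt{32/3}$. The decrease and subsequent increase of $\tau_{(4,8)}$ found in Ref.~\cite{DHYG} survives the optimization, with the minimum $\sqrt3/2$ moved from the Bell value $2+\sqrt2$ to $2\sqrt3$. The resulting curve is the upper boundary for the entire class $\mathcal M$ in the range $\Bm\ge2\sqrt2$.

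Some assumption on the state is necessary in Theorem~\ref{t48}. If $A$ is uncorrelated and $BCD$ is in a Greenberger-Horne-Zeilinger state, $\mathcal B$ reduces to the Mermin operator, so that $\Bm=4$ while $\tau_{(4,8)}=0$. We do not claim that (\ref{lower}) is optimal strictly between its two endpoints, and we have not treated measurements other than spin components.

\appendix
\section{The diagonal part of $Q$}

Let $H(x)$ be the symmetric $3\times3$ matrix with zero diagonal and $H_{ij}=x_k$. If $d$ and $d'$ are the diagonals of $X$ and $X'$, the diagonal part of $Q$ is
\[
Q_d=\ell\,d^T[L+H(t)]d+(L+1)\,d'^T[L-H(t)]d'-2d^TH(y)d'+\tfrac\gamma2(t\cdot d)^2 .
\]

\begin{lemma}\label{diag}
$Q_d\ge0$ for all $d,d'\in\mathbb R^3$.
\end{lemma}

\subsection{Reduction to a scalar inequality}

Let $o_\mu$ be the eigenvalue of $\sum_kd_k\sigma_k\sigma_k$ on $\Phi_\mu$. Then
\[
\sum_\mu o_\mu^2=4|d|^2,\qquad t\cdot d=\sum_\mu\lambda_\mu o_\mu,\qquad d^T[1-H(t)]d=\sum_\mu\lambda_\mu o_\mu^2 .
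\]
In Case I put $h=1$ and $t'=t$.

In Case II put $h=2(1-\lambda_0)$. Choose $k$ with $L_k=L$, and let $\Lambda=\lambda_i+\lambda_j$. By (\ref{sb}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{lh}
\ell\le|s_{k+}|+|s_{k-}|\le2\sqrt{\lambda_0\lambda_k}+\Lambda\le2\sqrt{(\lambda_0+\Lambda/4)(\lambda_k+\Lambda)}\le\sqrt{2h}.
\end{equation}
So $h>0$, and we may write $\lambda_k=h\nu_k/2$ with $\sum_k\nu_k=1$. Let $t'$ be the correlation vector of the weights $\lambda'=(1,\nu_1,\nu_2,\nu_3)/2$. Then $|t_k'|=\nu_k$ and $1-|t_k|=h(1-\nu_k)$.

With $\tilde o=\sum_k\nu_ko_k$ and $\sum_k\nu_ko_k^2\ge\tilde o^2$, we obtain
\begin{align*}
2d^T[H(t)-H(t')]d+(t\cdot d)^2&\ge(2\lambda_0-1)(\tilde o^2-o_0^2)+[\lambda_0o_0+(1-\lambda_0)\tilde o]^2\\
&=[(1-\lambda_0)o_0+\lambda_0\tilde o]^2\ge0 .
\end{align*}
Further, $\lambda_\mu\ge h\lambda_\mu'$ and $0\le1-H(t')\le2$. These imply
\[
L-H(t)\ge\ell+h[1-H(t')]\ge\frac{\ell+2h}{\ell+2}\,[L-H(t')].
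\]

In both cases, then,
\[
Q_d\ge\ell\,d^T[L+H(t')]d+(\ell+2h)\,d'^T[L-H(t')]d'-2d^TH(y)d' .
\]
Define
\[
\zeta=\sqrt\ell\,d+i\sqrt{\ell+2h}\,d',\qquad \hat y=\frac{y}{\sqrt{\ell(\ell+2h)}},\qquad Z_k=\hat y_k^2,\qquad W_k=t_k'^2+Z_k .
\]
The lower bound on $Q_d$ equals
\[
L|\zeta|^2+{\rm Re}\,[\zeta^TH(t'+i\hat y)\zeta]\ge L|\zeta|^2-2\sum_k\sqrt{W_k}\,|\zeta_i\zeta_j| .
\]
Both $3\sum_k|\zeta_i\zeta_j|^2$ and $4|\zeta_1\zeta_2|^2+2|\zeta_1\zeta_3|^2+2|\zeta_2\zeta_3|^2$ are at most $|\zeta|^4$. By the Cauchy-Schwarz inequality it therefore suffices to prove, for some numbering of the axes, one of
\begin{equation}\label{crit}
{\rm(A)}\quad\tfrac43(W_1+W_2+W_3)\le1+\kappa^2,\qquad\qquad{\rm(B)}\quad2W_1+2W_2+W_3\le1+\kappa^2 .
\end{equation}

\subsection{Case I}

Here $\sum_k|t_k|\le1$, because each signed sum of the $t_k$ has the form $\pm(4\lambda_\mu-1)$.

Fix $k$. Since $y_k=s_{k+}^2-s_{k-}^2$, one eigenspace of $\sigma_k\sigma_k$ has $|y_k|\le s^2$. Let it be spanned by $\Phi_\mu,\Phi_\nu$, let $p$ be its weight, and put $x=2-2p$. We claim that
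\begin{equation}\label{ZI}
Z_k\le\kappa^2/5+\Delta_k,\qquad\Delta_k=\lambda_\mu\lambda_\nu x^2\le(1-t_k^2)^2/16 .
\end{equation}
The bound on $\Delta_k$ follows from $4\lambda_\mu\lambda_\nu\le p^2$.

For the bound on $Z_k$, assume $y_k\ne0$ and define $\alpha>0$ by $\alpha(\alpha+x)=|y_k|$. Then (\ref{sb}) gives $\alpha\le\ell$. It also gives $\alpha\le p^2$, because $p^2(p^2+x)\ge p^2$. Hence
\[
\frac{|y_k|}{\kappa^2}\le\frac{\alpha+x}{\alpha+2}\le\frac{p^2+x}{p^2+2}=\frac{4+x^2}{12-4x+x^2}\equiv\varrho,
\]
and so $Z_k-\kappa^2/5\le|y_k|\,[\varrho-1/(5\varrho)]$. Now
\[
\varrho-\frac1{5\varrho}\le\frac{14\varrho}9-\frac23\le\frac{x^2}4 .
\]
The first step is the arithmetic-geometric mean inequality. The second is equivalent to $9x^2(x-2)^2+8(5x^2-12x+8)\ge0$, which holds since $5x^2-12x+8$ has no real root. With $|y_k|\le4\lambda_\mu\lambda_\nu$, this proves (\ref{ZI}).

If all $|t_k|\le2/3$, then $\sum_kt_k^2\le5/9$. So $\sum_kW_k\le5/9+3/16+3\kappa^2/5\le3(1+\kappa^2)/4$, which is (A).

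Otherwise number the axes so that $|t_3|=1-\epsilon$ with $\epsilon<1/3$. Then
\[
2t_1^2+2t_2^2+t_3^2\le1-\epsilon(2-3\epsilon),\qquad\Delta_3\le\epsilon^2/4 .
\]
One eigenspace of $\sigma_3\sigma_3$ has weight $\epsilon/2$. Each eigenspace for $k=1,2$ contains one of its two Bell states, so it has a weight $\lambda_\mu\le\epsilon/2$. Maximizing first over $\lambda_\nu$ and then over $\lambda_\mu$ gives
\[
\Delta_{1,2}\le\tfrac{16}{27}\lambda_\mu(1-\lambda_\mu)^3\le\tfrac1{27}\epsilon(2-\epsilon)^3 .
\]
Thus (B) follows from $\frac4{27}(2-\epsilon)^3+\epsilon/4\le2-3\epsilon$. This holds on $[0,1/3]$, since the left side is convex and the inequality holds at both ends.

\subsection{Case II}

Number the axes so that $\nu_1\le\nu_2\le\nu_3$. If $\delta_k=\det M_k$, then $|y_k|=|u_kv_k|$. If $\det M_k>1-\ell^2$, then $u_kv_k<y_k=t_k-1+\ell^2$, so either $|y_k|<|u_kv_k|$ or $|y_k|\le\ell^2-(1-|t_k|)$. The opposite sign is symmetric. By (\ref{sb}), each $k$ therefore satisfies one of the following:
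\begin{align*}
{\rm(a)}\quad&|y_k|\le h(2-h)\nu_k\quad\text{and}\quad|y_k|\le\ell[\ell+h(1-\nu_k)],\\
{\rm(b)}\quad&|y_k|\le h^2\nu_i\nu_j\quad\text{and}\quad|y_k|\le\ell[\ell+2-h(1-\nu_k)],\\
{\rm(c)}\quad&|y_k|\le\ell^2-h(1-\nu_k).
\end{align*}
We shall use $\sqrt{Z_k}/\kappa\le|y_k|/[\ell(\ell+2\sqrt h)]$, which follows from $(\ell+2)(\ell+2h)\ge(\ell+2\sqrt h)^2$.

In (a) we have $2|y_k|\le\ell(\ell+2\sqrt h)$. This follows from the second bound if $\ell\le2\sqrt h\,\nu_k$, and from the first otherwise. So $Z_k\le\kappa^2/4$. Consequently
\[
Z_k\le\frac\kappa2\sqrt{Z_k}\le\frac{|y_k|}{2\sqrt h}\le\frac{\sqrt h\,(2-h)}2\,\nu_k\le\frac59\nu_k .
\]
Averaging the two bounds gives $Z_k\le\kappa^2/8+5\nu_k/18$.

In (b), multiplying the two bounds gives
\[
Z_k\le\tfrac12\nu_i\nu_j\,h\,[\ell+2-h(1-\nu_k)]\le\kappa^2/16+\Delta'_k,\qquad\Delta'_k=\tfrac12\nu_i\nu_j(1+\nu_k).
\]
Here we used $\nu_i\nu_j\le1/4$, $\ell\le\kappa^2/2$, and the fact that $h[2-h(1-\nu_k)]$ increases on $[0,1]$.

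In (c), Eq.~(\ref{lh}) gives $\sqrt{Z_k}/\kappa\le(1+\nu_k)/(2+2\sqrt2)$. Hence $Z_k\le\kappa^2/4$ for every $k$, and $Z_1\le\kappa^2/8$ because $\nu_1\le1/3$.

In every combination of these possibilities,
\[
2Z_1+2Z_2+Z_3\le\kappa^2+\max\{2\Delta'_1,\ 5\nu_1/9\}+2\Delta'_2+\Delta'_3 .
\]
Using $\nu_2\le1/2$, $\nu_2\le\nu_3$ and $\nu_3\ge1/3$, we find
\[
2\Delta'_2+\Delta'_3\le\tfrac94\nu_1\nu_3,\qquad\max\{2\Delta'_1,\ 5\nu_1/9\}\le\nu_2\nu_3+\tfrac34\nu_1\nu_3 .
\]
On the other hand,
\[
1-2\nu_1^2-2\nu_2^2-\nu_3^2=2\nu_3(\nu_1+\nu_2)-(\nu_2-\nu_1)^2\ge\nu_2\nu_3+3\nu_1\nu_3 .
\]
So (B) holds, and the lemma is proved. \hfill$\Box$

\end{document}
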